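\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\mathrm{dist}}

\title{An Approximation Scheme and a Matching Lower Bound for\\ Interval Knapsack Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the approximability of the interval knapsack covering problem, introduced by \citet{Li20} in his work on capacitated multi-item lot-sizing. Items with arbitrary sizes and costs are placed on a line, every interval requires a certain total size, and the goal is to meet all requirements at minimum cost. Li gave a $10$-approximation, and left open whether dynamic programming, which yields an approximation scheme for laminar intervals, can be applied to arbitrary ones.

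Our main result is a deterministic $(1+\eps)$-approximation that runs in $n^{O(1/\eps)}$ time, up to a fixed polynomial in the input length. It also applies when requirements are replaced by arbitrary non-increasing penalties, and the same method gives an approximation scheme for the packing version. The algorithm rests on a structural fact: after adding a few cheap items to an optimal solution, one can always cut the line so that the two sides need to agree on only $O(\frac{1}{\eps}\log n)$ bits. We also prove that interval knapsack covering is strongly NP-hard, and that the exponent $O(1/\eps)$ is optimal under the Exponential Time Hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Many planning problems ask for a cheap set of resources that provides enough capacity throughout a time horizon. When all resources have the same size, the basic problems of this kind have totally unimodular constraint matrices and are solved by linear programming. Once sizes differ, each constraint becomes a knapsack constraint. A single such constraint is easy to handle by dynamic programming, but a large family of overlapping ones is not.

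\paragraph{Two interval structures.} In the first natural model, resources are intervals and constraints are points. This gives unsplittable flow on a path and its covering version, both of which have been studied at length. In the second model, resources are points and constraints are intervals. For example, a resource may be a production run, a delivery, or an inspection, and each time window may need a certain total volume of them. This paper is about the second model.

\paragraph{The connection to lot-sizing.} Suppose that each period offers one order, with its own capacity and setup cost, and that each demand must be produced within a given time window. By Hall's theorem, a set of orders suffices exactly when its capacity in every interval is at least the total demand whose windows lie in that interval. If the orders must suffice for many demand scenarios, we take the largest requirement for each interval, and in this way any system of requirements can arise. \citet{Li20} isolated this problem under the name \emph{interval knapsack covering}. It is the core of his constant-factor approximation for multi-item lot-sizing with non-uniform capacities.

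\subsection{Model description}

\paragraph{Items and requirements.} There are $n\ge2$ items, identified with their positions $[n]=\{1,\ldots,n\}$. Item $i$ has a positive integer size $w_i$ and a rational cost $c_i\ge0$. For $X\subseteq[n]$, we write $w(X)$ and $c(X)$ for its total size and cost. An interval is a set of consecutive items, and we use the notation $[a,b]$, $[a,b)$ and $(a,b]$ accordingly. Each interval $I$ has a requirement $R_I\ge0$. Interval knapsack covering asks for a set $X$ of minimum cost such that $w(X\cap I)\ge R_I$ for every $I$. Each item can be selected at most once, and all numbers are given in binary.

\paragraph{Penalties.} We work with a more general objective. Each non-empty interval $I$ has a non-increasing penalty function $\varphi_I:\mathbb{Q}\to\mathbb{Q}_{\ge0}\cup\{\infty\}$, which can be evaluated in polynomial time. The goal is to minimize $c(X)+\Pi(X)$, where
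\[ \Pi(X) ~=~ \sum_I \varphi_I\bigl(w(X\cap I)\bigr) . \]
A requirement is a penalty that equals $\infty$ below $R_I$ and $0$ from $R_I$ on. Other choices express a fixed fine for a missed requirement, or the expected shortfall under a random one. No convexity is assumed.

\paragraph{Packing.} In \emph{interval knapsack packing}, $c_i$ is a profit and each interval has a capacity $C_I\ge0$. We seek a set $X$ of maximum profit such that $w(X\cap I)\le C_I$ for every $I$.

Throughout, logarithms are in base $2$. The notation $O^*(\cdot)$ hides a polynomial in the input length whose degree does not depend on $\eps$.

\subsection{Known results and open questions}

\paragraph{Approximation guarantees.} \citet{Li20} obtained a $10$-approximation for interval knapsack covering by rounding a linear program with the knapsack-cover inequalities of \citet{CFLP00}. To our knowledge, this is the best published guarantee. He also remarked that dynamic programming gives an FPTAS when the intervals with positive requirements form a laminar family, and that he did not know how to apply it to general intervals or to the lot-sizing problem \citep[Sec.~2 of the arXiv version]{Li20}. The difficulty is that a laminar subproblem interacts with the rest of the instance through one number, its total size. In a general instance, it interacts through all of its prefix and suffix sums. This leads to our main question.
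\begin{quote}
\emph{Does interval knapsack covering admit a polynomial-time approximation scheme?}
\end{quote}

\paragraph{Lower bounds.} The problem contains minimum knapsack, and is therefore weakly NP-hard. We are not aware of a stronger lower bound, which leaves a second question.
\begin{quote}
\emph{Can the laminar FPTAS be extended to all instances? If not, how must the running time depend on the accuracy?}
\end{quote}

\subsection{Main contributions}

\paragraph{Hardness results.} In Section~\ref{sec:hard}, we show that crossing intervals make the problem harder than its laminar case.

\begin{theorem}\label{thm:hard}
Interval knapsack covering is strongly NP-hard, and has no FPTAS unless $\mathrm{P}=\mathrm{NP}$. Under the Exponential Time Hypothesis (ETH), there is no function $f$ for which it has a $(1+\eps)$-approximation in time $f(\eps)\cdot\mathcal{L}^{o(1/\eps)}$, where $\mathcal{L}$ is the input length. All three statements hold with unit costs.
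\end{theorem}

\paragraph{Warm-up: The packing version.} Our dynamic program is easiest to apply to packing, where spare capacity is created by simply dropping items. We do so in Section~\ref{sec:packing}.

\begin{theorem}\label{thm:packing}
For every $\eps\in(0,1]$, interval knapsack packing has a deterministic $(1-\eps)$-approximation that runs in $O^*(n^{O(1/\eps)})$ time.
\end{theorem}

\paragraph{Main result: An approximation scheme for covering.} Sections~\ref{sec:overview}--\ref{sec:reserve} establish the following.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$, one can deterministically compute in $O^*(n^{O(1/\eps)})$ time a set $X$ such that
\[ c(X)+\Pi(X) ~\le~ (1+\eps)\cdot c(O)+\Pi(O) \qquad\text{for every } O\subseteq[n]. \]
In particular, interval knapsack covering admits a PTAS.
\end{theorem}

The algorithm cuts the line at a selected item and guesses lower bounds on the partial sums to its left and right. The errors in these bounds are paid for by a cheap set of extra items, which we call a reserve. Short intervals around the cut contain little reserve, so the bounds must be accurate at many scales at once. Describing each scale separately would give quasi-polynomially many guesses. We show that $O(\frac1\eps\log n)$ bits describe all scales together, provided that the cut is a \emph{typical point of the reserve}.

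A second difficulty is specific to covering. An optimal solution may already use every cheap item in some region, leaving no affordable reserve there. We prove that such a region can then be described exactly, again with $O(\frac1\eps\log n)$ bits.

\subsection{Related work}

\paragraph{Capacitated covering and packing.} Our problem is a column-restricted covering program. \citet{CGK10} relate the approximability of such programs to the integrality gaps of two associated $0/1$ programs. In the transposed setting, where items are intervals, \citet{BCES06} gave a quasi-PTAS for unsplittable flow on a path with quasi-polynomially bounded data, and \citet{GMW22} gave a PTAS. For its covering version, see the $4$-approximation of \citet{BBFNS01} and the quasi-PTAS of \citet{HMW18}. Guessing approximate profiles at a cut goes back to \citet{BCES06}, and paying for errors with deliberately created slack is a standard device in this literature.

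\paragraph{Lot-sizing.} \citet{LLS08} gave a $2$-approximation for multi-item lot-sizing with uniform capacities. \citet{ELRSSS08} gave dynamic programs for polynomially bounded demands and suitably ordered holding costs.

\paragraph{Tools that we build on.} Guessing one quantity for each of logarithmically many geometric classes, at a constant number of bits per class, is a technique of \citet{CK05}; see \citet{SS25} for a recent use. Our profiles resemble the q-digest of \citet{SBAS04} and its relative-error variant due to \citet{CKMS06}. Compact encodings of such trees were used by \citet{GSW24}. We sample items with a coloring theorem of \citet{ACC13}, which plays the role of the weighted $\eps$-nets of \citet{Var10}. Finally, \citet{KS10} encoded subset sum by two opposing knapsack constraints, and our reduction does the same.

\section{Hardness Results}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. Section~\ref{sec:red} gives a single reduction from systems of monotone equations, and Section~\ref{sec:redan} derives all three statements from it.

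\subsection{The reduction}\label{sec:red}

\paragraph{Monotone systems.} We are given non-decreasing functions $a_{j,i}:[N]\to\{0,\ldots,a_{\max}\}$ for $j\in[d]$ and $i\in[K]$, together with integer targets $0\le t_j\le Ka_{\max}$. Write $a_j(x)=\sum_{i\in[K]}a_{j,i}(x_i)$. The question is whether some $x\in[N]^K$ satisfies $a_j(x)=t_j$ for every $j$.

\paragraph{The covering instance.} Let $M=2(K+1)(a_{\max}+1)$. We create groups $(h,i)$ for $h\in[2d]$ and $i\in[K]$, placed in lexicographic order. Each group consists of $N$ consecutive items of unit cost. The $y$-th item of group $(h,i)$ has size $M-a_{h,i}(y)$ when $h\le d$, and size $M+a_{h-d,i}(y)$ when $h>d$. We impose three kinds of requirements:
\begin{enumerate}
\item Each group requires $1$.
\item The union of the groups $(h,1),\ldots,(h,K)$ requires $KM-t_h$ when $h\le d$, and $KM+t_{h-d}$ when $h>d$.
\item For $h<2d$, $i\in[K]$ and $y\in[N-1]$, the interval from item $y+1$ of group $(h,i)$ to item $y$ of group $(h+1,i)$ requires $KM-M/2$.
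\end{enumerate}

\subsection{Analysis}\label{sec:redan}

\begin{lemma}\label{lem:red}
The system has a solution if and only if the covering instance has a solution of cost at most $2dK$.
\end{lemma}
\begin{proof}
A set of cost at most $2dK$ meets the requirements of the first kind exactly when it takes one item from each group. Say that it takes item $x^h_i$ of group $(h,i)$. The second kind then states that $a_j(x^j)\le t_j\le a_j(x^{d+j})$ for all $j\in[d]$.

An interval of the third kind contains $K-1$ whole groups and parts of two more. By the choice of $M$, any $K$ items meet its requirement and no $K-1$ items do. It is therefore violated exactly when $x^h_i\le y<x^{h+1}_i$. Hence, the third kind states that $x^1\ge\cdots\ge x^{2d}$ coordinatewise.

If $x$ solves the system, setting $x^h=x$ for all $h$ meets every requirement. Conversely, if every requirement is met, then monotonicity gives $t_j\le a_j(x^{d+j})\le a_j(x^d)\le a_j(x^j)\le t_j$ for all $j$. So $x^d$ solves the system.
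\end{proof}

\paragraph{Strong NP-hardness.} Exact cover with $K$ sets and $d$ elements is a monotone system with $N=2$ and $a_{\max}=1$. All numbers in the resulting instance are polynomially bounded. Moreover, a $(1+\eps)$-approximation with $\eps=1/(2dK+1)$ decides whether the optimum is at most $2dK$. This rules out an FPTAS unless $\mathrm{P}=\mathrm{NP}$.

\paragraph{Dependence on $\eps$.} Assume ETH. By the sparsification lemma \citep{IPZ01} and the textbook reduction from 3-SAT, there is a $\gamma>0$ such that subset sum with $m$ numbers of $O(m)$ bits cannot be solved in $O(2^{\gamma m})$ time. Fix $K$, and split the numbers into $K$ parts of $\lceil m/K\rceil$ numbers each, padding with zeros. Let $a_{1,i}$ list the $N=2^{\lceil m/K\rceil}$ subset sums of part $i$ in sorted order. This is a monotone system with $d=1$, and the covering instance has length $(KNm)^{O(1)}$. Suppose that there is a scheme with running time $f(\eps)\mathcal{L}^{g(1/\eps)}$, where $g(x)=o(x)$. With $\eps=1/(2K+1)$, it solves subset sum in time $2^{O(m\cdot g(2K+1)/K)}\cdot\mathrm{poly}(m)$. For a large enough constant $K$, this is $O(2^{\gamma m})$, a contradiction.

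\section{The Approximation Scheme: Technical Overview}\label{sec:overview}

Section~\ref{sec:def} defines reserves and states our two technical theorems. Assuming these, Sections~\ref{sec:packing} and~\ref{sec:covering} derive the packing and covering results.

\subsection{References and reserves}\label{sec:def}

The algorithm is given a family $\cA$ of subsets of $[n]$, whose members we call \emph{references}. A reference is a rough guess for an unknown solution $O$ within one interval. The error allowed in this guess depends on the spare size in that interval.

\begin{definition}
A set $Z\subseteq[n]\setminus O$ is a \emph{$\lambda$-reserve} for $O$ with respect to $\cA$ if, for every interval $J$, there is a reference $A\in\cA$ with
\begin{equation}\label{eq:reserve}
w\bigl((O\triangle A)\cap J\bigr) ~\le~ \lambda\cdot w(Z\cap J) .
\end{equation}
\end{definition}

In particular, if $J$ contains no item of $Z$, then some reference agrees with $O$ on all of $J$. The first technical theorem, proved in Section~\ref{sec:dp}, says that we can match any solution up to the cost of its reserve. The algorithm knows neither $O$ nor $Z$.

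\begin{theorem}\label{thm:dp}
Given a non-empty family $\cA$ and an integer $\lambda\ge1$, one can compute in $O^*(|\cA|^{O(1)}(\lambda n)^{O(\lambda)})$ time a set $X$ such that
\[ c(X)+\Pi(X) ~\le~ c(O)+c(Z)+\Pi(O) \]
whenever $Z$ is a $\lambda$-reserve for $O$ with respect to $\cA$.
\end{theorem}

The second, proved in Section~\ref{sec:reserve}, provides one small family for which every solution has a cheap reserve.

\begin{theorem}\label{thm:reserve}
Let $k\ge2$ and $Q\ge1$ be integers, and suppose that $1\le c_i<2^Q$ for all $i$. One can construct a family $\cA$ of $n^{O(k)}k^{O(Q)}$ references, in $O^*(n^{O(k)}k^{O(Q)})$ time, such that every $O\subseteq[n]$ has a $38k$-reserve $Z$ with $c(Z)\le\frac{10}{k}\cdot c(O)$.
\end{theorem}

In the rest of this section we assume that $1/\eps\le n$. Otherwise, all $2^n\le2^{1/\eps}$ subsets can be tried.

\subsection{Warm-up: Proof of Theorem~\ref{thm:packing}}\label{sec:packing}

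We need the following result of \citet[Sec.~4]{ACC13}. For every integer $k\ge1$, any finite set of points in the plane can be colored with $k$ colors so that every region $\{(x,y):a\le x\le b,\ y\le t\}$ that contains at least $3k-2$ of the points contains all $k$ colors.

\begin{lemma}\label{lem:sample}
For every $U\subseteq[n]$ and every integer $k\ge1$, there is a set $Z\subseteq U$ with $c(Z)\le c(U)/k$ and the following property. For every interval $J$ and every $\tau>w(Z\cap J)$, fewer than $3k$ items of $U\cap J$ have size at least $\tau$, and $\sum_{u\in U\cap J}\min\{w_u,\tau\}\le6k\tau$.
\end{lemma}
\begin{proof}
Color the points $(u,-w_u)$, for $u\in U$, as above, and let $Z$ be the cheapest color class. Let $N_\theta$ and $M_\theta$ be the numbers of items of size at least $\theta$ in $U\cap J$ and in $Z\cap J$, respectively. Any $3k$ consecutive items among the former include an item of $Z$, so $N_\theta<3k(M_\theta+1)$. Since $M_\tau=0$, the first assertion follows. Integrating over $\theta\in(0,\tau]$ gives $\sum_{u\in U\cap J}\min\{w_u,\tau\}\le3k(w(Z\cap J)+\tau)\le6k\tau$.
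\end{proof}

To solve the packing problem, we choose the items to reject. A set is a feasible packing exactly when its complement meets the requirements $R_I=\max\{0,w(I)-C_I\}$. Let $k=\lceil1/\eps\rceil$, and let $\cA$ consist of all sets that omit fewer than $3k$ items. Let $U$ be an optimal packing, let $O=[n]\setminus U$, and take $Z\subseteq U$ from Lemma~\ref{lem:sample}.

We claim that $Z$ is a $12k$-reserve for $O$. Given $J$, put $\tau=w(Z\cap J)+1$, and let $A$ omit exactly the items of $U\cap J$ of size at least $\tau$. Then $A\in\cA$, and $(O\triangle A)\cap J$ consists of the items of $U\cap J$ of size less than $\tau$. If $\tau=1$, there are no such items. Otherwise, their total size is at most $6k\tau\le12k\cdot w(Z\cap J)$.

Theorem~\ref{thm:dp} now gives a set $X$ that meets all requirements and has $c(X)\le c(O)+c(U)/k$. Its complement is a feasible packing of profit at least $(1-\eps)\cdot c(U)$.

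\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:covering}

\paragraph{Bounding the cost ratio.} Fix $O$. We guess the largest cost $c_{\max}$ in $O$, taken to be $0$ if $O$ is empty, and eventually return the best solution over all $n+1$ guesses. Discard the items of cost greater than $c_{\max}$. Select in advance the set $F$ of items of cost at most $\frac{\eps}{2n}c_{\max}$, noting that $c(F)\le\frac\eps2c(O)$.

The remaining items form a smaller instance. Each original interval $I$ meets them in an interval or in the empty set, and contributes the penalty $x\mapsto\varphi_I(x+w(F\cap I))$ there. Penalties on the same interval are added, and those on the empty set are constants. If fewer than two items remain, we try all subsets. Otherwise, we scale the objective so that all remaining costs lie in $[1,2n/\eps]$.

\paragraph{Solving the smaller instance.} Apply Theorem~\ref{thm:reserve} with $k=\lceil20/\eps\rceil$ and $Q=\lfloor\log(2n/\eps)\rfloor+1=O(\log n)$, and then Theorem~\ref{thm:dp} with $\lambda=38k$. Since $k^{O(Q)}=n^{O(\log k)}$ and $\lambda=O(n)$, the running time is $O^*(n^{O(1/\eps)})$. Let $X$ be the resulting set together with $F$, and let $O'=O\setminus F$. Then
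\[ c(X)+\Pi(X) ~\le~ c(F)+\Bigl(1+\frac\eps2\Bigr)c(O')+\Pi(O'\cup F) ~\le~ (1+\eps)\cdot c(O)+\Pi(O) , \]
where the last step uses $O\subseteq O'\cup F$ and the monotonicity of the penalties.

\section{From Reserves to Near-Optimal Solutions}\label{sec:dp}

This section proves Theorem~\ref{thm:dp}. Section~\ref{sec:lists} describes the objects that we enumerate. Sections~\ref{sec:program} and~\ref{sec:analysis} present and analyze the dynamic program, and Section~\ref{sec:cut} proves the main lemma. For the analysis, fix a set $O$ and a $\lambda$-reserve $Z$, and write
\[ z(I)=w(Z\cap I) \qquad\text{and}\qquad W(I)=w\bigl((O\cup Z)\cap I\bigr) . \]
Thus $W(I)-z(I)=w(O\cap I)$.

\subsection{Totals and profiles}\label{sec:lists}

We first list approximate values for the total size of an interval. The error grows with the length of the interval, so that the totals of two parts can certify the total of the whole.

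\begin{lemma}\label{lem:totals}
One can construct, without knowing $O$ and $Z$, a set $\cT$ of $|\cA|\cdot(\lambda n)^{O(1)}$ numbers that contains $0$ and, for every non-empty interval $J$, a number $T_J$ with
\[ \frac{|J|-1}{6n}\cdot z(J) ~\le~ W(J)-T_J ~\le~ \frac{|J|}{6n}\cdot z(J) . \]
\end{lemma}
\begin{proof}
Take $0$ and all numbers $w(A\cap J)+t\cdot\frac{w_i}{6n}$, where $A\in\cA$, $J$ is an interval, $i\in[n]$, and $t$ is an integer with $|t|\le6(\lambda+2)n^2$. Given $J$, choose $A$ as in~\eqref{eq:reserve}. If $z(J)=0$, then $t=0$ works. Otherwise, let $i$ be a largest item of $Z\cap J$, so that $z(J)/n\le w_i\le z(J)$. The permitted range for $T_J$ has length $\frac{z(J)}{6n}\ge\frac{w_i}{6n}$, and it lies within distance $(\lambda+2)z(J)\le(\lambda+2)nw_i$ of $w(A\cap J)$. Hence, some $t$ works.
\end{proof}

A \emph{profile} is a function from $[n]$ to $\mathbb{Q}$. The next lemma, proved in Section~\ref{sec:cut}, is the main step. It finds a balanced cut at which all partial sums are approximated by profiles from a short list. The size of the cut item is shared between the error budgets of the two sides.

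\begin{lemma}\label{lem:cut}
One can construct, without knowing $O$ and $Z$, a set $\cP$ of $|\cA|\cdot(\lambda n)^{O(\lambda)}$ profiles that contains the zero profile and has the following property. For every interval $J=[l,r]$ with $z(J)>0$, there are an item $m\in Z\cap J$, numbers $\alpha,\beta\ge0$ with $\alpha+\beta=w_m$, and profiles $S',P'\in\cP$ such that
\begin{align}
z([l,m))+\alpha ~\ge~ \tfrac13z(J) \quad&\text{and}\quad \beta+z((m,r]) ~\ge~ \tfrac13z(J) , \label{eq:balance}\\
\tfrac56\bigl(z([a,m))+\alpha\bigr) ~\le~ W([a,m))-S'(a) ~&\le~ z([a,m))+\alpha \qquad\text{for all } a\in[l,m) , \label{eq:left}\\
\tfrac56\bigl(\beta+z((m,b])\bigr) ~\le~ W((m,b])-P'(b) ~&\le~ \beta+z((m,b]) \qquad\text{for all } b\in(m,r] . \label{eq:right}
\end{align}
\end{lemma}

\subsection{The dynamic program}\label{sec:program}

\paragraph{States.} A state is a tuple $(J,P,S,T)$, where $J=[l,r]$ is a non-empty interval, $P,S\in\cP$, and $T\in\cT$. A set $X\subseteq J$ \emph{fits} this state if
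\[ w(X)\ge T, \qquad w(X\cap[l,b])\ge P(b) \ \text{ for all } b\in J, \qquad w(X\cap[a,r])\ge S(a) \ \text{ for all } a\in J . \]
Write $\Pi_J(X)=\sum_{I\subseteq J}\varphi_I(w(X\cap I))$. We compute a value $V(J,P,S,T)$ in order of increasing $|J|$. It is the minimum over the options below, or $\infty$ if there are none.

\paragraph{Stopping.} Choose $A\in\cA$ such that $A\cap J$ fits the state. The value of this option is $c(A\cap J)+\Pi_J(A\cap J)$.

\paragraph{Cutting.} Choose $m\in J$, profiles $S',P'\in\cP$, and totals $T^-,T^+\in\cT$. Let $J^-=[l,m)$ and $J^+=(m,r]$. In the formulas below, $S'(m)$ and $P'(m)$ are read as $0$. An empty side must have total $0$, and its value is $0$. The choice is allowed if
\begin{align}
T^-+w_m+T^+ &~\ge~ T , \label{eq:c1}\\
T^-+w_m+P'(b) &~\ge~ P(b) \qquad\text{for all } b\in[m,r] , \label{eq:c2}\\
S'(a)+w_m+T^+ &~\ge~ S(a) \qquad\text{for all } a\in[l,m] . \label{eq:c3}
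\end{align}
Its value is
\begin{equation}\label{eq:value}
c_m+\sum_{l\le a\le m\le b\le r}\varphi_{[a,b]}\bigl(S'(a)+w_m+P'(b)\bigr)+V(J^-,P,S',T^-)+V(J^+,P',S,T^+) .
\end{equation}
Each side inherits one profile and receives one new profile, so a state never holds more than two. The number of states and options is polynomial in $n$, $|\cA|$, $|\cP|$ and $|\cT|$, which gives the running time of Theorem~\ref{thm:dp}.

\subsection{Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:sound}
If $V(J,P,S,T)$ is finite, then tracing back the minimizing options yields a set $X\subseteq J$ that fits the state and satisfies $c(X)+\Pi_J(X)\le V(J,P,S,T)$.
\end{lemma}
\begin{proof}
We use induction on $|J|$. The claim is immediate for a stopping option. For a cutting option, let $X=X^-\cup\{m\}\cup X^+$, where $X^-$ and $X^+$ are the sets obtained for the two sides. Prefix conditions with $b<m$ hold by induction, as do suffix conditions with $a>m$. The other conditions follow from~\eqref{eq:c1}--\eqref{eq:c3}. An interval $[a,b]\subseteq J$ that contains $m$ has $w(X\cap[a,b])\ge S'(a)+w_m+P'(b)$, so its penalty is at most its term in~\eqref{eq:value}. Every other subinterval of $J$ lies in $J^-$ or in $J^+$.
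\end{proof}

Call a state $(J,P,S,T)$, with $J=[l,r]$, \emph{safe} if for all $a,b\in J$,
\[ P(b)\le W([l,b])-\tfrac56z([l,b]), \qquad S(a)\le W([a,r])-\tfrac56z([a,r]), \qquad T\le W(J)-\tfrac{|J|-1}{6n}z(J) . \]
The constant $\frac56$ is the same at every depth. The next proof shows that balanced cuts preserve it, so that errors do not build up along the recursion.

\begin{lemma}\label{lem:complete}
Every safe state has $V(J,P,S,T)\le c((O\cup Z)\cap J)+\Pi_J(O)$.
\end{lemma}
\begin{proof}
We use induction on $|J|$. If $z(J)=0$, then~\eqref{eq:reserve} gives a reference $A$ with $A\cap J=O\cap J=(O\cup Z)\cap J$. This set fits the state by safety, and stopping with $A$ attains the bound.

Otherwise, take $m,\alpha,\beta,S',P'$ from Lemma~\ref{lem:cut}. For the non-empty sides, take $T^-=T_{J^-}$ and $T^+=T_{J^+}$ from Lemma~\ref{lem:totals}. We first check that this cut is allowed. Since $|J^-|$ and $|J^+|$ are at most $|J|-1$,
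\[ T^-+w_m+T^+ ~\ge~ W(J)-\tfrac{|J|-1}{6n}\bigl(z(J^-)+z(J^+)\bigr) ~\ge~ T , \]
which is~\eqref{eq:c1}. For $b\in[m,r]$, inequality~\eqref{eq:balance} gives
\[ \beta+z((m,b]) ~=~ z([l,b])-\bigl(z([l,m))+\alpha\bigr) ~\le~ z([l,b])-\tfrac13z(J) ~\le~ \tfrac23z([l,b]) . \]
In addition, $W(J^-)-T^-\le\frac16z(J^-)\le\frac16z([l,b])$. Combining these bounds with~\eqref{eq:right},
\[ T^-+w_m+P'(b) ~\ge~ W([l,b])-\bigl(\tfrac16+\tfrac23\bigr)z([l,b]) ~\ge~ P(b) . \]
This is~\eqref{eq:c2}, and~\eqref{eq:c3} is symmetric.

Next, the state $(J^-,P,S',T^-)$ is safe whenever $J^-$ is non-empty. The condition on $P$ is inherited, the one on $S'$ follows from~\eqref{eq:left}, and the one on $T^-$ follows from Lemma~\ref{lem:totals}. The same holds on the right side. Finally, for $a\le m\le b$, inequalities~\eqref{eq:left} and~\eqref{eq:right} and the identity $\alpha+\beta=w_m$ give
\[ S'(a)+w_m+P'(b) ~\ge~ W([a,b])-z([a,b]) ~=~ w(O\cap[a,b]) . \]
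So each penalty term in~\eqref{eq:value} is at most the corresponding penalty of $O$. Applying the induction hypothesis to both sides completes the proof.
\end{proof}

Since $z(I)\le W(I)$ for all $I$, the state $([n],0,0,0)$ is safe. We return the set that Lemma~\ref{lem:sound} gives for this state, or an arbitrary set if its value is infinite. Theorem~\ref{thm:dp} then follows from Lemma~\ref{lem:complete}.

\subsection{Proof of Lemma~\ref{lem:cut}}\label{sec:cut}

Fix $J=[l,r]$, and abbreviate $z_J=z(J)>0$. Choose $A$ as in~\eqref{eq:reserve}. Let $D=((O\triangle A)\cup Z)\cap J$ and $\nu(I)=w(D\cap I)$. Then $\nu(J)\le(\lambda+1)z_J$, and $z(I)\le\nu(I)$ for every $I\subseteq J$.

\paragraph{Step 1: Choosing a typical point.} Lay the items of $J$ out along the real segment from $0$ to $z_J$, giving item $i$ the closed segment from $z([l,i))$ to $z([l,i])$. Items outside $Z$ receive a single point. For an interval $B\subseteq J$, let $\sigma_B$ be the union of the segments of its items, which has length $z(B)$.

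Halve $J$ recursively by number of items, until singletons remain. Call the intervals of this binary tree \emph{blocks}. There are at most $H=\lceil\log n\rceil+1$ levels. Now draw $\xi$ uniformly between $z_J/3$ and $2z_J/3$, and call a block $B$ \emph{crowded} if $\dist(\xi,\sigma_B)<24\nu(B)$. Then
\[ \Pr[B\text{ is crowded}] ~\le~ \frac{z(B)+48\nu(B)}{z_J/3} ~\le~ \frac{147\,\nu(B)}{z_J} . \]
Hence, any family of disjoint blocks has at most $147(\lambda+1)$ crowded members in expectation. This applies to each level, and also to the singletons. Let $\Lambda=588(\lambda+1)$. Each of the following properties fails with probability at most $\frac14$:
\begin{enumerate}
\item There are at most $\Lambda H$ crowded blocks.
\item There are at most $\Lambda$ crowded singletons.
\item The point $\xi$ is at distance at least $z_J/(48n)$ from every segment endpoint.
\end{enumerate}
For the first two, this is Markov's inequality. For the third, it is a union bound over at most $2n$ endpoints.

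Fix a point $\xi$ with all three properties. It lies in the interior of the segment of some item $m\in Z\cap J$. Let $\alpha$ and $\beta$ be the lengths of the parts of this segment to the left and right of $\xi$. Then~\eqref{eq:balance} holds. We construct $P'$ below; the construction of $S'$ is its mirror image.

\paragraph{Step 2: The function to approximate.} For $b\in[m,r]$, define
\[ d(b)=\beta+z((m,b]) \qquad\text{and}\qquad G(b)=W((m,b])-w(A\cap(m,b])-\tfrac{11}{12}d(b) . \]
The function $d$ is non-decreasing, and $z_J/(48n)\le d(b)\le z_J$. For $b>m$, the increment $G(b)-G(b-1)$ is $0$ if $b\notin D$, is $\pm w_b$ if $b\in D\setminus Z$, and is $\frac1{12}w_b$ or $-\frac{11}{12}w_b$ if $b\in Z$. Therefore,
\begin{equation}\label{eq:lip}
|G(b')-G(b)| ~\le~ \nu((b,b']) \qquad\text{for } m\le b\le b'\le r ,
\end{equation}
and in particular $|G(b)|\le(\lambda+2)z_J$. It suffices to find a function $h$ with
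\begin{equation}\label{eq:goal}
|h(b)-G(b)| ~\le~ \tfrac1{12}d(b) \qquad\text{for all } b\in(m,r] .
\end{equation}
Indeed, $P'(b)=w(A\cap(m,b])+h(b)$ then satisfies~\eqref{eq:right}. Outside $(m,r]$, we set $P'$ to $0$.

\paragraph{Step 3: A step function.} Starting from $J$, repeatedly replace a crowded block that is not a singleton by its two children. This partitions $J$ into at most $\Lambda H+1$ \emph{cells}, each of which is uncrowded or a singleton. Every block that contains $m$ is crowded, so $\{m\}$ is a cell. Let $B_j=[a_j,b_j]$, for $j=1,\ldots,s$, be the cells to the right of $m$ in order, where $s\le\Lambda H$.

Let $i$ be a largest item of $Z\cap J$, and put $\delta=w_i/(1152n)$. Then $\delta\le d(b)/24\le48n^2\delta$ for all $b\in[m,r]$. Let $\delta_j=2^{t_j}\delta$, where $t_j\ge0$ is the largest integer with $2^{t_j}\delta\le d(a_j)/24$. The exponents satisfy $t_1\le\cdots\le t_s\le\log(48n^2)$. For an uncrowded cell,
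\begin{equation}\label{eq:small}
\nu(B_j) ~\le~ \tfrac1{24}\dist(\xi,\sigma_{B_j}) ~\le~ \tfrac1{24}d(a_j) ~<~ 2\delta_j .
\end{equation}
Put $b_0=m$ and $\delta_0=\delta$. We choose values $h_0,\ldots,h_s$ with $|h_j-G(b_j)|\le\delta_j$ as follows.
\begin{itemize}
\item If $j=0$, or if $B_j$ is a crowded singleton, let $h_j$ be a multiple of $\delta$ nearest to $G(b_j)$. There are $O(\lambda n^2)$ candidates for this value.
\item If $B_j$ is uncrowded, then~\eqref{eq:lip} and~\eqref{eq:small} give $|G(b_j)-h_{j-1}|\le\nu(B_j)+\delta_{j-1}\le3\delta_j$. We can thus take $h_j=h_{j-1}+\eta_j\delta_j$ for some $\eta_j\in\{-2,-1,0,1,2\}$.
\end{itemize}
Let $h$ equal $h_j$ on $B_j$. On a crowded singleton $\{b\}$, the error is at most $\delta_j\le d(b)/24$. At an item $b$ of an uncrowded cell, it is at most $\delta_j+\nu(B_j)\le d(a_j)/12\le d(b)/12$. This proves~\eqref{eq:goal}.

\paragraph{Step 4: Counting.} The profile $P'$ is determined by the following data.
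\begin{itemize}
\item The indices $l,r,m,i$ and the reference $A$, with at most $n^4|\cA|$ choices.
\item The cells, and which of them are crowded. This is a binary tree with at most $\Lambda H$ internal nodes and one bit per leaf, so there are $2^{O(\Lambda H)}$ choices.
\item The exponents $t_j$. They form a non-decreasing sequence of length at most $\Lambda H$ over $O(\log n)$ values, so there are $2^{O(\Lambda H)}$ choices.
\item The steps $\eta_j$, with at most $5^{\Lambda H}$ choices.
\item At most $\Lambda+1$ explicit values $h_j$, with $(\lambda n)^{O(\Lambda)}$ choices.
\end{itemize}
Since $\Lambda H=O(\lambda\log n)$, the product is $|\cA|\cdot(\lambda n)^{O(\lambda)}$. We let $\cP$ consist of the zero profile and all profiles described by such data, in either direction. This list does not depend on $O$ or $Z$, and each member is computed from its data in polynomial time. \qed

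\section{Constructing Reserves and References}\label{sec:reserve}

This section proves Theorem~\ref{thm:reserve}. Section~\ref{sec:choose} defines the reserve of a given set $O$. Section~\ref{sec:proxy} shows that, within any interval, $O$ is close to a set that prefers large and cheap items. Sections~\ref{sec:light}--\ref{sec:counts} use this set to enumerate references, treating light and heavy items separately.

\subsection{Choosing the reserve}\label{sec:choose}

Item $i$ has \emph{cost class} $q(i)=\lfloor\log c_i\rfloor\in\{0,\ldots,Q-1\}$ and \emph{size class} $e(i)=\lfloor\log w_i\rfloor$. We say that $u$ \emph{dominates} $v$ if $q(u)\le q(v)$ and $e(u)\ge e(v)$. In this case, $c_u<2c_v$ and $w_v<2w_u$. Items in $O$ are called \emph{used}, and the others \emph{unused}. The reserve has two parts.

\paragraph{Substitutes.} Go through the used items in any order. Each used item $v$ claims, on each side, the nearest unused item that dominates $v$ and is still unclaimed, if there is one. Let $U$ be the set of claimed items, so that $c(U)\le4c(O)$. Let $Z_1\subseteq U$ be given by Lemma~\ref{lem:sample}. Then $c(Z_1)\le\frac4kc(O)$.

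\paragraph{Separators.} For each cost class $q$, give every used item $v$ the weight
\[ \omega_q(v) ~=~ \min\{1,4^{q(v)-q}\} , \]
and give unused items weight $0$. Separately for each $q$, scan the unused items of cost class $q$ in order of non-increasing size. When $u$ is scanned, its \emph{gap} is the maximal interval that contains $u$ and no item picked earlier in this scan. We pick $u$ if the parts of its gap to the left and to the right of $u$ each have $\omega_q$-weight at least $k$. Let $Z_2$ be the set of items picked in all scans.

After the first pick of a scan, every gap has weight at least $k$. The scan therefore picks at most $\omega_q(O)/k$ items, and
\[ c(Z_2) ~\le~ \frac1k\sum_{v\in O}\sum_q2^{q+1}\omega_q(v) ~\le~ \frac2k\sum_{v\in O}2^{q(v)}\Bigl(\sum_{j\ge0}2^{-j}+\sum_{j\ge1}2^j4^{-j}\Bigr) ~\le~ \frac6k\cdot c(O) . \]
The reserve is $Z=Z_1\cup Z_2$. It is disjoint from $O$, and $c(Z)\le\frac{10}kc(O)$.

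\subsection{A monotone proxy for the solution}\label{sec:proxy}

From now on, fix an interval $J=[l,r]$ and consider only items of $J$. Let $\tau$ be the smallest number in $\{1,2,4,\ldots\}$ that exceeds $w(Z\cap J)$. An item is \emph{heavy} if its size is at least $\tau$, and \emph{light} otherwise. No item of $Z$ is heavy. If there are any light items, then $\tau\ge2$, and hence
\begin{equation}\label{eq:tau}
\tau ~\le~ 2w(Z\cap J) .
\end{equation}
Either $\tau=1$, or $w_i<\tau\le2nw_i$ for a largest item $i$ of $Z\cap J$. So there are $O(n\log n)$ candidates for $\tau$.

Let $O_1$ be the set of used items of $J$ that claimed an item of $J$, and let $O_2=(O\cap J)\setminus O_1$. Our proxy is
\[ Y ~=~ \{i\in J: i\text{ dominates some item of }O_2\} . \]
Equivalently, an item of cost class $q$ is in $Y$ exactly when its size class is at least
\[ e_q ~=~ \min\{e(v):v\in O_2,\ q(v)\ge q\} , \]
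where an empty minimum is $\infty$. Note that $e_0\le\cdots\le e_{Q-1}$.

\begin{lemma}\label{lem:proxy}
The set $(O\cap J)\triangle Y$ has fewer than $6k$ heavy items, and its light items have total size at most $18k\tau$.
\end{lemma}
\begin{proof}
Suppose that an item $u\in J\setminus(O\cup U)$ dominates some $v\in O\cap J$. Since $u$ was never claimed, $v$ claimed an item between $v$ and $u$, and so $v\in O_1$. It follows that $Y\subseteq O\cup U$. Also $O_2\subseteq Y$, since every item dominates itself. Consequently, $(O\cap J)\triangle Y\subseteq O_1\cup(U\cap J)$.

Since $\tau>w(Z_1\cap J)$, Lemma~\ref{lem:sample} applies. It shows that $U\cap J$ has fewer than $3k$ heavy items, and that its light items have total size at most $6k\tau$. Now map each $v\in O_1$ to an item $u\in U\cap J$ that it claimed. This map is injective. If $v$ is heavy, then so is $u$, because $e(u)\ge e(v)$ and $\tau$ is a power of $2$. If $v$ is light, then $w_v\le2\min\{w_u,\tau\}$. So $O_1$ has fewer than $3k$ heavy items, and its light items have total size at most $12k\tau$.
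\end{proof}

\subsection{Guessing light items}\label{sec:light}

Let $L=\lceil\log n\rceil$, and let $A_{\mathrm{light}}$ consist of the light items of $Y$ of size at least $\tau/2^L$. Given $J$ and $\tau$, this set is determined by the thresholds $e_q$, clipped to the range $\{\log\tau-L,\ldots,\log\tau\}$. The clipped thresholds form a non-decreasing sequence of length $Q$ over $L+1$ values. There are thus at most $\binom{Q+L}{L}\le2^{Q+L}$ candidates for $A_{\mathrm{light}}$.

The items smaller than $\tau/2^L$ have total size at most $\tau$. By Lemma~\ref{lem:proxy}, the light items on which $O$ and $A_{\mathrm{light}}$ disagree have total size at most $19k\tau$. Either there are no light items, or~\eqref{eq:tau} holds. In both cases, this total is at most $38k\cdot w(Z\cap J)$.

\subsection{Guessing heavy items}\label{sec:heavy}

We recover the set $A_{\mathrm{heavy}}$ of heavy used items exactly. Heavy items may occupy as many as $n$ size classes, so there are too many threshold sequences to enumerate. Instead, we estimate the number $o_q$ of heavy used items in each cost class $q$. The next lemma, proved in Section~\ref{sec:counts}, is where the separators are needed.

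\begin{lemma}\label{lem:counts}
Given $J$ and $\tau$, one can list $n^{O(1)}k^{O(Q)}$ integer vectors, without knowing $O$, such that one of them, $\hat o$, satisfies $0\le o_q-\hat o_q<2k$ for every $q$.
\end{lemma}

Let $y_q$ be the number of heavy items of $Y$ in cost class $q$. By Lemma~\ref{lem:proxy}, $|y_q-o_q|<6k$, so given $\hat o$ there are at most $(14k)^Q$ candidates for the vector $(y_q)$. This vector determines the heavy part of $Y$, which consists of the $y_q$ largest items of each cost class $q$. Ties cause no ambiguity, as items of equal size and cost class are either all in $Y$ or all outside it. Finally, $A_{\mathrm{heavy}}$ differs from the heavy part of $Y$ in fewer than $6k$ items, which we guess in at most $(n+1)^{6k}$ ways.

\paragraph{The family of references.} Let $\cA$ consist of the sets $A_{\mathrm{light}}\cup A_{\mathrm{heavy}}$, over all intervals $J$, all candidates for $\tau$, and all of the guesses above. The family does not depend on $O$, and it has $n^{O(k)}k^{O(Q)}$ members. For the correct guesses, the reference agrees with $O$ on every heavy item of $J$. By Section~\ref{sec:light}, it then satisfies~\eqref{eq:reserve} with $\lambda=38k$. This proves Theorem~\ref{thm:reserve}.

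\subsection{Proof of Lemma~\ref{lem:counts}}\label{sec:counts}

Call a heavy unused item of $J$ a \emph{hole}. A hole $u$ is \emph{left-sparse} if $\omega_{q(u)}([l,u))<k$, and \emph{right-sparse} if $\omega_{q(u)}((u,r])<k$.

\begin{claim}\label{clm:pivot}
There is an index $p\in\{l-1,\ldots,r\}$ such that every hole $u\le p$ is left-sparse and every hole $u>p$ is right-sparse.
\end{claim}
\begin{proof}
A hole $u$ is heavy, so it is not in $Z$ and was not picked. The items picked before $u$ in its scan have size at least $w_u\ge\tau$, so they lie outside $J$. The gap of $u$ therefore contained $J$, and $u$ must be left-sparse or right-sparse.

If all holes are right-sparse, take $p=l-1$. Otherwise, let $p$ be the last hole that is not right-sparse; it is then left-sparse. Consider a hole $u<p$, and recall that $\omega_q$ is non-increasing in $q$. If $q(u)\ge q(p)$, then $\omega_{q(u)}([l,u))\le\omega_{q(p)}([l,p))<k$. If $q(u)<q(p)$, then $\omega_{q(u)}((u,r])\ge\omega_{q(p)}((p,r])\ge k$, so $u$ is not right-sparse. In both cases, $u$ is left-sparse.
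\end{proof}

We guess $p$, and treat $(p,r]$ and $[l,p]$ symmetrically. Let $u_1$ be the first hole in $(p,r]$. Inductively, let $u_{j+1}$ be the first hole after $u_j$ whose cost class is smaller than that of $u_j$. We call these holes \emph{records}, and write $q_j=q(u_j)$.

\paragraph{The records give the counts.} Fix a cost class $q$. Let $u$ be the first hole in $(p,r]$ of cost class at most $q$, or let $u=r+1$ if there is none. In the former case, $u$ is the first record of cost class at most $q$. So $u$ can be read off from the records.

All heavy items of cost class $q$ that lie strictly between $p$ and $u$ are used. We take their number as our estimate. If $u\le r$, then every used item of cost class $q$ has $\omega_{q(u)}$-weight $1$. Since $u$ is right-sparse, fewer than $k$ such items lie in $(u,r]$. The estimate thus falls short of the true count in $(p,r]$ by less than $k$. Adding the estimates for the two sides gives $\hat o_q$.

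\paragraph{There are few sequences of records.} There are at most $n+1$ choices for $u_1$, including its absence, and at most $2^Q$ choices for the decreasing sequence $q_1>q_2>\cdots$. Given $u_j$, we specify $u_{j+1}$ by its rank $\rho_j$, from left to right, among the heavy items of cost class $q_{j+1}$ that follow $u_j$. The $\rho_j-1$ earlier items of this kind are used, by the choice of $u_{j+1}$. Each has $\omega_{q_j}$-weight $4^{q_{j+1}-q_j}$. Since $u_j$ is right-sparse,
\[ \rho_j ~\le~ k\cdot4^{q_j-q_{j+1}} . \]
The product of these bounds telescopes, and is at most $(4k)^Q$. So each side has at most $(n+1)(8k)^Q$ possible sequences of records. Together with the choice of $p$, this gives at most $(n+1)^3(8k)^{2Q}$ vectors. \qed

\section{Concluding Remarks}

Theorems~\ref{thm:hard} and~\ref{thm:main} show that interval knapsack covering has a PTAS, and that under ETH its exponent is $\Theta(1/\eps)$. We end with two questions that our proofs leave open.

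\paragraph{Lot-sizing with general holding costs?} The remark of \citet{Li20} concerned both interval knapsack covering and the full lot-sizing problem, and we have answered only the first part. His reduction compares the cost of a cover with a fractional solution, whereas our guarantee compares it with the best integral cover. Theorem~\ref{thm:main} therefore does not improve his ratio for lot-sizing. A direct approach would need a short description of the inventory that crosses a cut, and not only of the capacity around it.

\paragraph{Several resources?} Suppose that sizes and requirements are vectors of a fixed dimension. Lemma~\ref{lem:cut} would then need a cut that is typical for the reserve in every coordinate. These reserves may be concentrated in different parts of the line, and we do not know whether a PTAS exists even in dimension two.

\begin{thebibliography}{99}

\bibitem[Asinowski et~al.(2013)]{ACC13}
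A.~Asinowski, J.~Cardinal, N.~Cohen, S.~Collette, T.~Hackl, M.~Hoffmann, K.~Knauer, S.~Langerman, M.~Laso\'n, P.~Micek, G.~Rote, and T.~Ueckerdt.
Coloring hypergraphs induced by dynamic point sets and bottomless rectangles. In \emph{WADS}, 2013. arXiv:1302.2426.

\bibitem[Bansal et~al.(2006)]{BCES06}
N.~Bansal, A.~Chakrabarti, A.~Epstein, and B.~Schieber.
A quasi-PTAS for unsplittable flow on line graphs. In \emph{STOC}, 2006.

\bibitem[Bar-Noy et~al.(2001)]{BBFNS01}
A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor, and B.~Schieber.
A unified approach to approximating resource allocation and scheduling. \emph{Journal of the ACM}, 48(5), 2001.

\bibitem[Carr et~al.(2000)]{CFLP00}
R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips.
Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem[Chakrabarty et~al.(2010)]{CGK10}
D.~Chakrabarty, E.~Grant, and J.~K\"onemann.
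On column-restricted and priority covering integer programs. In \emph{IPCO}, 2010. arXiv:1003.1507.

\bibitem[Chekuri and Khanna(2005)]{CK05}
C.~Chekuri and S.~Khanna.
A polynomial time approximation scheme for the multiple knapsack problem. \emph{SIAM Journal on Computing}, 35(3), 2005.

\bibitem[Cormode et~al.(2006)]{CKMS06}
G.~Cormode, F.~Korn, S.~Muthukrishnan, and D.~Srivastava.
Space- and time-efficient deterministic algorithms for biased quantiles over data streams. In \emph{PODS}, 2006.

\bibitem[Even et~al.(2008)]{ELRSSS08}
G.~Even, R.~Levi, D.~Rawitz, B.~Schieber, S.~Shahar, and M.~Sviridenko.
Algorithms for capacitated rectangle stabbing and lot sizing with joint set-up costs. \emph{ACM Transactions on Algorithms}, 4(3), 2008.

\bibitem[Grandoni et~al.(2022)]{GMW22}
F.~Grandoni, T.~M\"omke, and A.~Wiese.
A PTAS for unsplittable flow on a path. In \emph{STOC}, 2022.

\bibitem[Gupta et~al.(2024)]{GSW24}
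M.~Gupta, M.~Singhal, and H.~Wu.
Optimal quantile estimation: Beyond the comparison model. In \emph{FOCS}, 2024. arXiv:2404.03847.

\bibitem[H\"ohn et~al.(2018)]{HMW18}
W.~H\"ohn, J.~Mestre, and A.~Wiese.
How unsplittable-flow-covering helps scheduling with job-dependent cost functions. \emph{Algorithmica}, 80(4), 2018.

\bibitem[Impagliazzo et~al.(2001)]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63(4), 2001.

\bibitem[Kulik and Shachnai(2010)]{KS10}
A.~Kulik and H.~Shachnai.
There is no EPTAS for two-dimensional knapsack. \emph{Information Processing Letters}, 110(16), 2010.

\bibitem[Levi et~al.(2008)]{LLS08}
R.~Levi, A.~Lodi, and M.~Sviridenko.
Approximation algorithms for the capacitated multi-item lot-sizing problem via flow-cover inequalities. \emph{Mathematics of Operations Research}, 33(2), 2008.

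\bibitem[Li(2020)]{Li20}
S.~Li.
Constant approximation algorithm for nonuniform capacitated multi-item lot sizing via strong covering inequalities. \emph{Mathematics of Operations Research}, 45(3), 2020. Preliminary version in \emph{SODA}, 2017. arXiv:1610.02056.

\bibitem[Segev and Steinberg(2025)]{SS25}
D.~Segev and G.~Steinberg.
Improved approximation guarantees and hardness results for MNL-driven product ranking. arXiv:2509.09180, 2025.

\bibitem[Shrivastava et~al.(2004)]{SBAS04}
N.~Shrivastava, C.~Buragohain, D.~Agrawal, and S.~Suri.
Medians and beyond: New aggregation techniques for sensor networks. In \emph{SenSys}, 2004.

\bibitem[Varadarajan(2010)]{Var10}
K.~Varadarajan.
Weighted geometric set cover via quasi-uniform sampling. In \emph{STOC}, 2010.

\end{thebibliography}

\end{document}
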